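\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\n}{\underline{n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Short proofs for compactified configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sinha's theorem identifying each stratum of the
canonical compactification of a configuration space with a space of
configurations in the tangent bundle.  The proof treats all manifolds at
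once, with or without boundary.  It rests on the compactness of spheres and
the mean value inequality, and it needs neither coordinates around the strata
nor equations for them.  We then obtain the structure of a manifold with
corners by removing one point of a closest pair, and we use convexity to show
that the projection onto the simplicial variant is a homotopy equivalence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When points of a manifold collide, the canonical compactification of their
configuration space records what is seen at each scale of the collision.  The
main theorem of Sinha's paper \cite{Si} makes this precise, and our purpose is
to prove it simply.  We set up the spaces first and then compare our argument
with earlier ones.

\subsection{Basic definitions}

\begin{notation}
Let $\n=\{1,\dots,n\}$.  For a set $X$, let $C_n(X)\subset X^n$ consist of the
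injective maps $\n\to X$, which we call configurations.  Throughout, $M$ is a
smooth submanifold of $\R^m$, which may have boundary and need not be compact.
To avoid trivial cases we take $n\geq 2$ and $\dim M\geq 1$.
\end{notation}

\begin{definition}\label{D:pis}
For a family $x=(x_i)$ of points of $\R^m$ and distinct indices $i,j,k$, put
$$
\pi_{ij}(x)=\frac{x_i-x_j}{|x_i-x_j|}\in S^{m-1},\qquad
s_{ijk}(x)=\frac{|x_i-x_j|}{|x_i-x_k|}\in[0,\infty].
$$
\end{definition}

Each of these functions is defined and continuous wherever $x$ is
\emph{non-constant} on the indices involved.  Each is invariant under
translation and positive scaling.

\begin{definition}
Let $A_n[M]=M^n\times(S^{m-1})^{C_2(\n)}\times[0,\infty]^{C_3(\n)}$, and define
$\alpha_n\colon C_n(M)\to A_n[M]$ by
$\alpha_n(x)=(x,(\pi_{ij}(x)),(s_{ijk}(x)))$.  The \emph{canonical
compactification} $C_n[M]$ is the closure of the image of $\alpha_n$.  Leaving
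out the ratios $s_{ijk}$ and taking the closure in
$M^n\times(S^{m-1})^{C_2(\n)}$ gives the \emph{simplicial variant}
$C_n\la M\ra$.  We write $Q_n\colon C_n[M]\to C_n\la M\ra$ for the projection.
\end{definition}

The space $C_n[M]$ is divided into strata $C_T(M)$ indexed by trees.  The main
theorem, Theorem~\ref{T:main} below and Theorem~3.8 of \cite{Si}, states that
$C_T(M)$ is diffeomorphic to a space $D_T(M)$ of configurations in $M$
decorated with configurations in its tangent spaces.

\subsection{Review of previous work}

Fulton and MacPherson \cite{FM} introduced the compactification in algebraic
geometry and described its points by nested ``screens''.  Axelrod and Singer
\cite{AS} constructed the smooth version.  The model by directions and ratios
comes from Kontsevich \cite{Ko}, Gaiffi \cite{Ga} and Sinha \cite{Si}.

Sinha reaches the main theorem in four stages.  He analyzes an auxiliary
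partial compactification, proving that a certain image is closed by finding
equations for it with the law of sines.  He constructs expansion maps with one
parameter for each internal vertex of a tree.  He splits part of the ambient
space as a product, which settles the case of $\R^m$.  Finally he passes to
general $M$ through the exponential map.  The other detailed accounts known to
us also construct charts from such expansions.  These are the account of
Lambrechts and Voli\'c \cite[Section~5]{LV} for Euclidean space, and that of
Lescop \cite[Chapter~8]{Le}, following Poirier \cite{Po}, for the blow-up
model.  The manifold structure of that model can also be approached through
the general theory of iterated blow-ups \cite{AMN}.

Our simplification comes from separating the description of the strata from
the description of their neighborhoods.

\begin{itemize}
\item The strata are identified without charts.  Extracting a subsequence
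shows that every limit of configurations has the expected form, and one curve
shows that every expected point is a limit.  There is no auxiliary
compactification, no system of equations and no preliminary Euclidean case.
\item The charts are constructed without trees.  One point of a closest pair
is located by one direction and one ratio, so $C_n[\R^m]$ is locally
$C_{n-1}[\R^m]\times S^{m-1}\times[0,\infty)$.
\item The homotopy equivalence $Q_n$ is obtained without studying its fibers.
The configurations near a point of $C_n\la\R^m\ra$ form a convex set, and this
replaces the pushouts and fat wedges used for \cite[Theorem~5.10]{Si}.
\end{itemize}

The main theorem uses only the first item, and its proof is complete at the
end of Section~\ref{S:strata}.

Several ingredients are borrowed.  Screens are from \cite{FM}, and the
recursion which reads a tree from a family of screens belongs to the same
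circle of ideas \cite{FM,Po,Le}.  It is the closest precedent for
Lemma~\ref{L:subseq}.  Our diffeomorphism and its inverse are Sinha's maps
$\nu^0_T$ and $\phi_T$.  The curve in Lemma~\ref{L:curve} is the usual
expansion with all parameters equal, which he uses for another purpose in
proving \cite[Theorem~5.14]{Si}.  What we add in Section~\ref{S:strata} is
that these ingredients suffice by themselves.  Induction on the number of
points, by blow-ups, goes back to \cite{FM}, and Lindenbergh
\cite[Chapter~7]{Li} uses angles and ratios as coordinates on a planar variant.
The partition of unity in Section~\ref{S:simplicial} is a standard device from
selection theory \cite{Mi}.  We have not seen the closest-pair induction or
this use of convexity elsewhere.  No result about compactifications is assumed
below.

\subsection{Conventions, and a lemma on secants}

We write points of $A_n[M]$ as $z=(x,(u_{ij}),(d_{ijk}))$, set $d_{ijj}=1$, and
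regard $C_n(M)$ as a dense subspace of $C_n[M]$ and of $C_n\la M\ra$.  We
identify $[0,\infty]$ with $[0,1]$ by $t\mapsto t/(1+t)$.  Then inversion and
the product $(0,\infty)\times[0,\infty]\to[0,\infty]$ are smooth.  A map between
subsets of Euclidean spaces is smooth if it locally extends to a smooth map on
an open set.  Tangent spaces $T_pM$ are linear subspaces of $\R^m$.

\begin{lemma}\label{L:secant}
Let $p\in M$.
\begin{enumerate}
\item A neighborhood of $p$ in $M$ has a parametrization $g_p$ by a subset of
$T_pM$, with $g_p(0)=p$ and
$$g_p(\xi)-g_p(\eta)=\xi-\eta+o(|\xi-\eta|)\quad\text{as }\xi,\eta\to0.$$
If $p\notin\partial M$, this subset is a neighborhood of $0$.
\item If $a^\nu,b^\nu\to p$ in $M$ and $\lambda_\nu(a^\nu-b^\nu)$ converges for
some scalars $\lambda_\nu$, then the limit lies in $T_pM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a parametrization centered at $p$ by a ball or half-ball, and precompose
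it with the inverse of its derivative at $0$.  Then $g_p(\xi)-\xi$ has
derivative zero at $0$, and the mean value inequality gives (1).  By (1), the
distance from $a^\nu-b^\nu$ to $T_pM$ is $o(|a^\nu-b^\nu|)$, which gives (2).
\end{proof}

\section{Trees}

We record a rooted tree by the sets of leaves over its internal vertices.  In
these terms the $f$-trees of \cite{Si} are the following, and contracting an
edge amounts to deleting a set.

\begin{definition}
A \emph{tree} is a collection $T$ of subsets of $\n$, each with at least two
elements, any two of which are disjoint or comparable by inclusion.  Its
\emph{vertices} are its members together with a \emph{root} $*$.
\begin{enumerate}
\item The \emph{branches} of the root are the maximal sets among the members
of $T$ and the singletons.  The branches of $S\in T$ are the maximal ones among
those properly contained in $S$.  They partition $\n$ and $S$ respectively.
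\item The \emph{join} $v(J)$ of a set $J$ of at least two indices is the
smallest member of $T$ containing $J$, or the root if there is none.  Thus $J$
meets at least two branches of $v(J)$.
\item For distinct $i,j,k$, we say that $i,j$ \emph{exclude} $k$ if some member
of $T$ contains $i$ and $j$ but not $k$.  Equivalently, $i$ and $j$ lie in the
same branch of $v(i,j,k)$.
\end{enumerate}
\end{definition}

We allow $\n\in T$.  This happens exactly when the root has only one branch.

\begin{lemma}\label{L:tree}
The members of $T$ other than $\n$ are exactly the sets
$\{i\}\cup\{j: i,j\text{ exclude }k\}$, for $i\ne k$, which have at least two
elements.
\end{lemma}

\begin{proof}
The members containing $i$ form a chain.  So the set in the statement is the
largest of them which omits $k$, or $\{i\}$ if there is none.  To obtain a
given $S\neq\n$, take $i\in S$ and take $k\notin S$ in the next larger member
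of $T\cup\{\n\}$.
\end{proof}

\section{The stratification of the canonical compactification}\label{S:strata}

A small case shows the whole argument.

\begin{example}
Let $a,b$ be unit vectors and let $x^\ep=(0,\ep^2a,\ep b)$ with $\ep\to0$.  All
three points tend to $0$.  After rescaling, the triple tends to $(0,0,b)$, in
which the first two points still agree.  After rescaling again, this pair
tends to $(0,a)$.  We have found the tree $\{\{1,2,3\},\{1,2\}\}$.  The limit
of any $\pi_{ij}$ or $s_{ijk}$ is its value on the first of these three
pictures in which the points involved do not all agree.
\end{example}

\subsection{The strata}

\begin{definition}\label{D:Tz}
For $z\in A_n[M]$, let $T(z)$ consist of those sets
$\{i\}\cup\{j:d_{ijk}=0\}$, for $i\neq k$, which have at least two elements,
together with $\n$ if $x$ is constant.  For a tree $T$, let
$C_T(M)=\{z\in C_n[M]:T(z)=T\}$.
\end{definition}

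This is \cite[Definitions~3.1 and~3.2]{Si} written out.  That $T(z)$ is a tree
for every $z\in C_n[M]$ will come out of the proof.

\subsection{Statement of the main theorem}

\begin{definition}
A point of $D_T(M)$ consists of
\begin{enumerate}
\item a configuration $(p_B)$ in $M$, indexed by the branches $B$ of the root;
\item for each $S\in T$, a configuration in $T_{p_B}M$ indexed by the branches
of $S$, taken modulo translation and positive scaling.  Here $B$ is the branch
of the root containing $S$.
\end{enumerate}
Thus $D_T(M)$ is a smooth fiber bundle over a configuration space of $M$.
\end{definition}

\begin{theorem}\label{T:main}
The space $C_n[M]$ is the disjoint union of the $C_T(M)$, and $C_T(M)$ is
diffeomorphic to $D_T(M)$ for every tree $T$.
\end{theorem}

It is convenient to index by leaves rather than by branches.  A \emph{screen}
on $S\subseteq\n$, where $\#S\geq2$, is a non-constant map $S\to\R^m$ modulo
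translation and positive scaling.  The screens on $S$ are the rays in the
vector space $(\R^m)^S/\R^m$, so they form a sphere $\Sigma(S)$.  A point $y$
of $D_T(M)$ is then a map $y^*\colon\n\to M$ together with a screen $y^S$ for
each $S\in T$, subject to two conditions.
\begin{itemize}
\item[(a)] For each vertex $v$, the non-empty fibers of $y^v$ are the branches
of $v$.
\item[(b)] Each $y^S$ has a representative with values in $T_pM$, where $p$ is
the value of $y^*$ on $S$.
\end{itemize}
Since $TM$ is a subbundle of $M\times\R^m$, this presents $D_T(M)$ as a
submanifold of $M^n\times\prod_{S\in T}\Sigma(S)$.

\subsection{The map $\psi_T$}

\begin{definition}
Define $\psi_T\colon D_T(M)\to A_n[M]$ by
$$
x=y^*,\qquad u_{ij}=\pi_{ij}\bigl(y^{v(i,j)}\bigr),\qquad
d_{ijk}=s_{ijk}\bigl(y^{v(i,j,k)}\bigr).
$$
This makes sense because $y^{v(J)}$ is non-constant on $J$, by (a).
\end{definition}

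\begin{lemma}\label{L:psi}
The map $\psi_T$ is a diffeomorphism onto its image, and $T(z)=T$ for every $z$
in that image.
\end{lemma}

\begin{proof}
By (a), each difference $y^v_i-y^v_j$ vanishes either everywhere or nowhere on
$D_T(M)$.  Hence $\psi_T$ is smooth.  For $S\in T$, fix $a,b$ in different
branches of $S$.  For $i\in S\setminus\{a\}$ the join of $\{a,i,b\}$ is $S$,
and
\begin{equation}\label{E:inverse}
\frac{y^S_i-y^S_a}{|y^S_b-y^S_a|}=d_{aib}\,u_{ia}.
\end{equation}
Indeed, both sides vanish if $i$ lies in the branch of $a$, and otherwise
$v(i,a)=S$.  These $d_{aib}$ are finite, so \eqref{E:inverse} and $y^*=x$
express $y$ as a smooth function of $\psi_T(y)$.

By (a) again, a point $z=\psi_T(y)$ satisfies
\begin{equation}\label{E:pattern}
d_{ijk}=0\iff i,j\text{ exclude }k\text{ in }T,\qquad\quad
x\text{ is constant}\iff\n\in T.
\end{equation}
By Lemma~\ref{L:tree}, \eqref{E:pattern} implies $T(z)=T$.
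\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Say that a sequence $x^\nu$ in $C_n(M)$ \emph{tends to} $y\in D_T(M)$ if
$x^\nu\to y^*$ in $M^n$ and, for each $S\in T$, the screen of $x^\nu|_S$
converges to $y^S$.  In that case
\begin{equation}\label{E:limit}
\alpha_n(x^\nu)\longrightarrow\psi_T(y),
\end{equation}
by the continuity and invariance noted after Definition~\ref{D:pis}.

\begin{lemma}\label{L:subseq}
Every sequence in $C_n(M)$ which converges in $M^n$ has a subsequence which
tends to a point of some $D_T(M)$.
\end{lemma}

\begin{proof}
Let $y^*$ be the limit in $M^n$.  The spheres $\Sigma(S)$ are compact, so along
a subsequence the screen of $x^\nu|_S$ converges to some $y^S$ for
\emph{every} $S\subseteq\n$ with $\#S\ge2$.  Cut $\n$ into the fibers of $y^*$.
Cut each piece $S$ with $\#S\geq2$ into the fibers of $y^S$, and repeat.
Screens are non-constant, so the process ends.  The pieces with at least two
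elements form a tree $T$, and (a) holds by construction.

If $a\in S\in T$, then the $x^\nu_i$ with $i\in S$ converge to a single point
$p$, and $y^S$ is represented by
$i\mapsto\lim\lambda_\nu(x_i^\nu-x_a^\nu)$ for suitable $\lambda_\nu>0$.  So
(b) holds by Lemma~\ref{L:secant}(2).
\end{proof}

\begin{lemma}\label{L:curve}
If $y\in D_T(M)$ and $y^*$ avoids $\partial M$, then some sequence in $C_n(M)$
tends to $y$.
\end{lemma}

\begin{proof}
Choose representatives as in (b), write $p_i=y^*_i$, and let $h(S)\geq 1$ be
the number of members of $T$ containing $S\in T$.  For small $\ep>0$ put
$$
\xi_i=\sum_{S\in T,\ S\ni i}\ep^{h(S)}y^S_i\in T_{p_i}M,\qquad
x^\ep_i=g_{p_i}(\xi_i).
$$
Then $x^\ep\to y^*$ as $\ep\to0$.  Let $i,j\in S\in T$.  In $\xi_i-\xi_j$ the
terms from sets larger than $S$ cancel by (a), and those from smaller sets are
$O(\ep^{h(S)+1})$.  Lemma~\ref{L:secant}(1) therefore gives
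$$
x^\ep_i-x^\ep_j=\ep^{h(S)}\bigl(y^S_i-y^S_j+o(1)\bigr).
$$
So the screen of $x^\ep|_S$ converges to $y^S$.  For $i\neq j$, taking
$S=v(i,j)$ shows that $x^\ep_i\neq x^\ep_j$ for small $\ep$; if $v(i,j)$ is the
root, this holds because $p_i\neq p_j$.  Thus $x^\ep\in C_n(M)$ for small
$\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:subseq} and \eqref{E:limit}, every point of $C_n[M]$ lies in
the image of some $\psi_T$.  By Lemma~\ref{L:curve} and \eqref{E:limit},
$\psi_T(y)\in C_n[M]$ whenever $y^*$ avoids $\partial M$.  Such $y$ are dense in
$D_T(M)$ and $C_n[M]$ is closed, so this holds for all $y$.  Hence
$$C_n[M]=\bigcup_T\psi_T(D_T(M)).$$
By Lemma~\ref{L:psi}, the term indexed by $T$ consists of points with
$T(z)=T$.  It is therefore exactly $C_T(M)$, and
$\psi_T\colon D_T(M)\to C_T(M)$ is a diffeomorphism.
\end{proof}

In particular, a point of $C_n[M]$ lies in $C_T(M)$ if and only if it satisfies
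\eqref{E:pattern}.

\section{Functoriality and manifold structure}

We now recover the poset of strata, the corner structure and the independence
of the embedding \cite[Theorems~3.4, 4.4 and~4.7]{Si}.  Our charts differ from
those proposed there, but the smooth structure is again the one inherited from
$A_n[M]$.

\subsection{Induced maps}

\begin{lemma}\label{L:induced}
Let $f\colon M\to N$ be a smooth map of submanifolds of Euclidean spaces.  The
functions $w_{ij}=(f(x_i)-f(x_j))/|x_i-x_j|$ on $C_n(M)$ extend smoothly to
$C_n\la M\ra$, and so to $C_n[M]$, with $w_{ij}=Df(u_{ij})$ where $x_i=x_j$.  On
the open sets where no $w_{ij}$ vanishes, the formulas
$$
x_i\mapsto f(x_i),\qquad u_{ij}\mapsto\frac{w_{ij}}{|w_{ij}|},\qquad
d_{ijk}\mapsto\frac{|w_{ij}|}{|w_{ik}|}\,d_{ijk}
$$
define smooth maps $f_*$ to $C_n\la N\ra$ and $C_n[N]$ respectively.  They take
configurations to configurations.
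\end{lemma}

\begin{proof}
Where $x_i\neq x_j$ the formula for $w_{ij}$ is already smooth.  Near a point
with $x_i=x_j=p$, extend $f$ to a ball about $p$ in $\R^m$ and use Hadamard's
formula
$$w_{ij}=\int_0^1Df\bigl(x_j+s(x_i-x_j)\bigr)\,u_{ij}\,ds.$$
These local extensions agree by density.  At the point itself
$u_{ij}\in T_pM$ by Lemma~\ref{L:secant}(2), and $w_{ij}=Df(u_{ij})$.  Finally,
$f_*$ sends a configuration $x$ in its domain to the configuration $(f(x_i))$,
so by density it takes values in the stated closures.
\end{proof}

\begin{corollary}\label{C:functor}
An embedding $f\colon M\to N$ induces a smooth map $f_*\colon C_n[M]\to C_n[N]$
which preserves $T(z)$, functorially in $f$.  In particular, up to a
diffeomorphism preserving strata, $C_n[M]$ does not depend on the embedding of
$M$ in Euclidean space.
\end{corollary}

\begin{proof}
Since $f$ and $Df$ are injective, no $w_{ij}$ vanishes.  The formulas preserve
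the conditions in Definition~\ref{D:Tz}.  Functoriality holds on
configurations, and hence everywhere.
\end{proof}

\subsection{Adding a point}

In this subsection $n\geq3$, and $k,l$ denote distinct elements of
$\{2,\dots,n-1\}$.  For $z\in C_n[\R^m]$, let $z'\in C_{n-1}[\R^m]$ be obtained
by dropping the coordinates which involve $n$.  We locate the last point by
$\theta=u_{n1}$ and $t=d_{1n2}$.  For a configuration,
\begin{equation}\label{E:add}
x_n-x_1=t\,|x_1-x_2|\,\theta,\qquad x_n-x_k=|x_1-x_k|\,w_k,
\qquad\text{where } w_k=u_{1k}+t\,d_{12k}\,\theta .
\end{equation}

\begin{definition}
Define open sets
\begin{align*}
U&=\{z\in C_n[\R^m]: d_{1n2}<\infty,\text{ and }
d_{12k}<\infty,\ d_{kn1}>0\text{ for all }k\},\\
V&=\{(z',\theta,t)\in C_{n-1}[\R^m]\times S^{m-1}\times[0,\infty):
d_{12k}<\infty,\ w_k\neq0\text{ for all }k\}.
\end{align*}
\end{definition}

\begin{lemma}\label{L:add}
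The map $F(z)=(z',u_{n1},d_{1n2})$ is a diffeomorphism from $U$ onto $V$.  Every
point of $C_n[\R^m]$ lies in $U$ after a permutation of the labels.
\end{lemma}

\begin{proof}
By \eqref{E:add}, the coordinates of a configuration which involve $n$ are
given by
\begin{equation}\label{E:G}
\begin{gathered}
x_n=x_1+t\,\bigl((x_1-x_2)\cdot u_{12}\bigr)\,\theta,\qquad
u_{n1}=\theta,\qquad u_{nk}=\frac{w_k}{|w_k|},\\
d_{1nk}=t\,d_{12k},\qquad d_{n1k}=\frac{t\,d_{12k}}{|w_k|},\qquad
d_{kn1}=|w_k|,\\
d_{knl}=|w_k|\,d_{k1l},\qquad d_{nkl}=\frac{|w_k|}{|w_l|}\,d_{1kl},
\end{gathered}
\end{equation}
together with $u_{ba}=-u_{ab}$ and $d_{acb}=1/d_{abc}$.  These formulas define a
smooth map $G\colon V\to A_n[\R^m]$.  The triples in which $z'$ is a
configuration and $t>0$ are dense in $V$, and by \eqref{E:add} $G$ takes them
to configurations.  So $G(V)\subseteq C_n[\R^m]$, and the formulas show that
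$G(V)\subseteq U$ and $FG=\mathrm{id}$.  On $U$ the identity $|w_k|=d_{kn1}$
holds by density, so $F(U)\subseteq V$.  Then $GF=\mathrm{id}$, again by
density.

Label any configuration so that $x_1,x_n$ are a closest pair and $x_2$ is
nearest to $x_1$ among the remaining points.  Then
$|x_k-x_1|\leq|x_k-x_n|+|x_n-x_1|\leq2|x_k-x_n|$, and so
$$d_{1n2}\leq1,\qquad d_{12k}\leq1,\qquad d_{kn1}\geq\tfrac12 .$$
These inequalities define a closed subset of $C_n[\R^m]$ contained in $U$.  Its
finitely many relabellings cover a dense set, so they cover $C_n[\R^m]$.
\end{proof}

By induction, this already makes $C_n[\R^m]$ a manifold with corners.  To match
its faces with the strata we follow the trees through $F$.  Let
$q\colon\n\to\underline{n-1}$ send $n$ to $1$ and fix the other indices.

\begin{lemma}\label{L:addtree}
For $z\in U$, the tree $T(z)$ consists of the sets $q^{-1}(S)$ with
$S\in T(z')$, together with $\{1,n\}$ if $t=0$.
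\end{lemma}

\begin{proof}
These sets form a tree $T$.  We check \eqref{E:pattern} for $z$ and $T$, given
that it holds for $z'$ and $T(z')$.  By \eqref{E:G}, $x$ is constant if and
only if $x_1=\dots=x_{n-1}$, which gives the second condition.  If $\{a,b,c\}$
does not contain both $1$ and $n$, then $d_{abc}$ is a positive multiple of
$d_{q(a)q(b)q(c)}$, which gives the first condition for this triple.

On a triple $\{1,n,k\}$, only $d_{1nk}$ and $d_{n1k}$ can vanish, and they do so
exactly when $t=0$ or $d_{12k}=0$.  No member of $T$ contains just one of $1$
and $n$, so the only possible exclusion is of $k$ by $1,n$.  Now every member
of $T(z')$ containing $1$ contains $2$, since otherwise some $d_{1l2}$ would be
$0$ and $d_{12l}$ would be infinite.  So $d_{12k}=0$ exactly when some member
of $T(z')$ contains $1$ but not $k$.  Hence $d_{1nk}$ and $d_{n1k}$ vanish
exactly when $1,n$ exclude $k$ in $T$.
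\end{proof}

\subsection{Corners, codimensions and closures of strata}

\begin{theorem}\label{T:corners}
If $M$ has no boundary, then $C_n[M]$ is a manifold with corners whose interior
is $C_n(M)$.  Each $C_T(M)$ is locally an open face of codimension $\#T$, and
its closure is the union of the $C_{T'}(M)$ with $T'\supseteq T$.
\end{theorem}

\begin{proof}
Let $e=\dim M$.  All the assertions follow once we show that each point has a
neighborhood diffeomorphic to an open subset of
$\R^e\times(S^{e-1})^{n-1}\times[0,\infty)^{n-1}$ on which
$$T(z)=\{S_r:t_r=0\}.$$
Here $t_2,\dots,t_n$ are the last coordinates, and $S_2,\dots,S_n$ are fixed
distinct subsets of $\n$ with at least two elements.

First let $M=\R^e$.  For $n=2$, take the coordinates $x_1$, $\theta=u_{21}$ and
$t_2=(x_2-x_1)\cdot u_{21}$, with inverse given by $x_2=x_1+t_2\theta$, and take
$S_2=\{1,2\}$.  Lemmas~\ref{L:add} and~\ref{L:addtree} give the inductive step.

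In general, the points $x_i$ of a given $z$ lie in an open set $O\subseteq M$
which is a finite disjoint union of coordinate balls, and so is diffeomorphic
to an open set $O'\subseteq\R^e$.  Now $C_n[O]$ is the open subset of $C_n[M]$
where all $x_i$ lie in $O$, and likewise $C_n[O']$ is open in $C_n[\R^e]$.
Corollary~\ref{C:functor} identifies the two, preserving trees.
\end{proof}

\section{The simplicial compactification}\label{S:simplicial}

Let $Y=C_n\la\R^m\ra$.  Define the distance between two of its points to be the
largest Euclidean distance between corresponding coordinates $x_i$ or
$u_{ij}$.

\begin{lemma}\label{L:convex}
There is a continuous $H\colon Y\times[0,1]\to Y$ with $H(z,0)=z$, such that for
$\ep>0$ the point $H(z,\ep)$ is a configuration at distance less than $\ep$
from $z$.
\end{lemma}

\begin{proof}
For $0<\ep\leq1$, the configurations $c$ at distance less than $\ep$ from
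$z=(x,(u_{ij}))$ are the solutions in $(\R^m)^n$ of
$$
|c_i-x_i|<\ep,\qquad
(c_i-c_j)\cdot u_{ij}>(1-\ep^2/2)\,|c_i-c_j|\qquad(i\neq j).
$$
Note that the second inequality forces $c_i\neq c_j$.  These solutions form a
convex set, which is non-empty because configurations are dense.

The open sets $\{(z,\ep):\dist(c,z)<\ep\}$, for $c\in C_n(\R^m)$, therefore
cover the metric space $Y\times(0,1]$.  Choose a locally finite partition of
unity $(\lambda_c)$ subordinate to them, and put
$H(z,\ep)=\sum_c\lambda_c(z,\ep)\,c$.  By convexity this is a configuration at
distance less than $\ep$ from $z$.  That bound makes the extension $H(z,0)=z$
continuous.
\end{proof}

\begin{theorem}
The inclusion $C_n(M)\to C_n\la M\ra$ and the projection
$Q_n\colon C_n[M]\to C_n\la M\ra$ are homotopy equivalences.
\end{theorem}

\begin{proof}
Suppose first that $M$ has no boundary.  Let $\rho\colon O\to M$ be the smooth
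retraction of an open tubular neighborhood in $\R^m$.  By
Lemma~\ref{L:induced} it induces $\rho_*\colon W\to C_n\la M\ra$, where $W$ is
open in $C_n\la O\ra$ and hence in $Y$.  On $C_n\la M\ra$ we have
$w_{ij}=u_{ij}$ by density, so $W$ contains $C_n\la M\ra$ and $\rho_*$ fixes it
pointwise.  Let $\delta(z)=\min\{1,\dist(z,Y\setminus W)\}$.  Then
$$(z,s)\longmapsto\rho_*H\bigl(z,s\,\delta(z)\bigr),\qquad 0\leq s\leq1,$$
is a homotopy of $C_n\la M\ra$ which starts at the identity and takes values in
$C_n(M)$ for all $s>0$.  Its final map is thus a homotopy inverse to the
inclusion.

The boundary of a metrizable topological manifold has a collar \cite{Br}.  So
by Theorem~\ref{T:corners} the inclusion $C_n(M)\to C_n[M]$ is also a homotopy
equivalence.  Since $Q_n$ commutes with the two inclusions, it is one too.

If $M$ has boundary, let $M^\circ$ be its interior.  A smooth collar gives an
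isotopy through embeddings $f_s\colon M\to M$, with $f_0=\mathrm{id}$ and
$f_s(M)\subseteq M^\circ$ for $s>0$.  The formulas of Lemma~\ref{L:induced} are
jointly continuous in $s$ and $z$.  Hence $M^\circ\subset M$ induces homotopy
equivalences on $C_n(-)$, $C_n[-]$ and $C_n\la-\ra$, and the theorem for $M$
follows from the theorem for $M^\circ$.
\end{proof}

\end{document}
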